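\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Q}[thm]{Question}

\newcommand{\Alg}{\textrm{-}\mathbf{Alg}}
\newcommand{\Mod}{\textrm{-}\mathbf{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\pf}{\textit{Proof: }}
\newcommand{\eop}{\hfill $\Box$ \medskip}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fp}{\mathbb{F}_{p}}

\begin{document}

\title{\textbf{The descent problem\\ in brave new algebraic geometry\\ and moduli of ring spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of To\"en and Vezzosi states that the associative ring structures on a perfect spectrum form a geometric stack, provided the topology is subcanonical. They asked whether the brave new Zariski, \'etale and thh-\'etale topologies have this property. We answer this question over every base ring spectrum $k\neq 0$. None of the three is subcanonical. If only \v{C}ech descent is required, the \'etale and thh-\'etale topologies are subcanonical exactly when $k$ is rational. For quasi-compact topologies compatible with finite disjoint unions, we strengthen the theorem to an equivalence, valid over any base and for algebras over any prop. We express its \v{C}ech form as a nilpotence condition on each covering.
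\end{abstract}

\medskip
\textsf{MSC-class:} 55P43; 14A20; 14A30; 18F10.

\tableofcontents

\section{Introduction}

In brave new algebraic geometry the affine objects are commutative ring spectra, with no connectivity assumption. The main theorem of To\"en and Vezzosi \cite[Thm.~4.2.1]{tv} concerns the moduli functor $\underline{Ass}_{M}$ of associative algebras whose underlying module is locally equivalent to a given perfect spectrum $M$. It states that $\underline{Ass}_{M}$ is a geometric stack for every subcanonical topology. Two points were left open. First, the proof that $\underline{Ass}_{M}$ is a stack was postponed, together with the assertion on which it depends, that perfect modules descend for every subcanonical topology \cite[Thm.~3.2.1]{tv}. Second, it was not known whether the hypothesis holds for the Zariski, \'etale and thh-\'etale topologies. This is the \emph{descent problem} of \cite[\S 3.1]{tv}. It has a version for hypercovers and a version for \v{C}ech nerves, and only the \v{C}ech version for the Zariski topology was settled there.

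In the sequel \cite{hagII}, descent for modules became an axiom (Assumption 1.3.2.2). Within that framework Muro \cite{mu} extended the theorem to non-symmetric operads, and Yalin \cite{ya} treated props in characteristic zero. Sufficient conditions for the descent of modules are now known: descendability, due to Mathew \cite{ma1}, and a phantom variant of it, for which descent is due to Burklund and to Mao and Mondal \cite[\S 5]{mm}. To our knowledge these works do not address the two points above.

The purpose of this paper is to find the exact range of the theorem and to locate the brave new topologies with respect to it. We work over any commutative ring spectrum $k\neq 0$. Our main result, Theorem \ref{main}, says that a topology is subcanonical \emph{if and only if} $\underline{Ass}_{k\oplus k}$ is a stack, and that in this case the algebras over any prop, on any perfect module, form a geometric stack. For \v{C}ech stacks these conditions hold if and only if, for each covering $A\to B$, some tensor power of the map $\fib(A\to B)\to A$ is phantom. For hypercovers and $k$ a field, they hold if and only if the first power is phantom. Over the sphere, in contrast, there is no finest subcanonical topology (Theorem \ref{hyper}).

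We also solve the descent problem, including its variants for the formal topologies, in which finite presentation is not required (Theorem \ref{table}). The answer is as follows.
\begin{center}
\begin{tabular}{l|c|c}
topology over $k$ & \v{C}ech-subcanonical & subcanonical\\ \hline
Zariski, formal Zariski & always & never\\
\'etale, thh-\'etale & iff $k$ is rational & never\\
formal \'etale, formal thh-\'etale & never & never
\end{tabular}
\end{center}
The main positive statement behind this table is that every \'etale covering of a rational ring spectrum is descendable (Theorem \ref{rational}). Over $\mathbb{Q}$ the moduli functors are therefore geometric \v{C}ech stacks for the full \'etale topology, with no further hypothesis. Over any base which is not rational we construct a thh-\'etale covering by two disjoint pieces which does not come from a product decomposition.

The discrete model for our descent criterion is the theorem of Olivier and Joyal--Tierney on pure ring maps (see \cite{af}). Other borrowed ideas are credited where they are used. We impose one restriction which does not appear in the statement of \cite[Thm.~4.2.1]{tv}: our topologies are quasi-compact, and a finite disjoint union is covered by its summands. These are the first two parts of \cite[Assumption 1.3.2.2]{hagII}, and they hold for all the topologies introduced in \cite{tv}.

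\bigskip

\textbf{Notations.} We use $\infty$-categories \cite{htt,ha}, and handle questions of size by universes. The sphere spectrum is $S$. Rings and algebras are $E_{\infty}$ unless otherwise stated, and discrete rings are identified with their Eilenberg--Mac Lane spectra. We write $A\Alg$ and $A\Mod$ for algebras and modules over $A$, and $\otimes$ for the derived smash product. \emph{Finitely presented} means compact. The trivial square-zero extension of $A$ by $N$ is $A\oplus N$. For $g_{i}\in\pi_{*}A$, the iterated cofiber of the $g_{i}$ on $N$ is $N/(g_{1},\dots,g_{m})$. By induction on $m$,
\begin{equation}\label{koszul}
N/(g_{1},\dots,g_{m})\simeq 0 \ \textrm{ and }\ N[g_{i}^{-1}]\simeq 0 \textrm{ for all } i\quad\Longrightarrow\quad N\simeq 0.
\end{equation}
The base ring $k\neq 0$ is fixed throughout. It is \emph{rational} if $\pi_{0}k$ is a $\mathbb{Q}$-algebra.

\section{Some descent theory}

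\subsection{Topologies and stacks}

\begin{df}\label{top}
A \emph{topology} over $k$ is a class $\tau$ of morphisms in $k\Alg$, called \emph{covering maps}, which contains the equivalences and is stable under composition, base change and finite products. A family $\{A\to B_{i}\}$ is a \emph{covering} if $A\to\prod_{i\in J}B_{i}$ is a covering map for some finite set $J$ of indices.
\end{df}

A functor $F$ on $k\Alg$ is a \emph{\v{C}ech stack} if it preserves finite products and $F(A)\simeq\lim F(B^{\bullet})$ for the conerve $B^{\bullet}$ of every covering map $A\to B$. It is a \emph{stack} if the same holds for every \emph{hypercover}, that is, every augmented semi-cosimplicial algebra $A\to B^{\bullet}$ whose latching maps are covering maps. These are respectively the sheaves and the hypercomplete sheaves \cite[A.3.3.1, A.5.7.2]{sag}, so the terminology agrees with \cite{tv}. The topology is \emph{(\v{C}ech-)subcanonical} if the corepresentable functors are (\v{C}ech) stacks.

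For an $A$-module $N$, let $\widetilde{N}$ be the functor $C\mapsto N\otimes_{A}C$ from $A\Alg$ to spectra.

\begin{lem}\label{tilde}
The topology $\tau$ is (\v{C}ech-)subcanonical if and only if every $\widetilde{N}$ is a (\v{C}ech) stack.
\end{lem}

\pf By the Yoneda lemma, $\tau$ is subcanonical if and only if $A\simeq\lim B^{\bullet}$ for all hypercovers. Applied to the base change of $B^{\bullet}$ along $A\to A\oplus N$, this gives $N\simeq\lim(N\otimes_{A}B^{\bullet})$. The converse is the case $N=A$. The \v{C}ech case is identical. \eop

\subsection{\v{C}ech descent}

In this paragraph $\otimes$ means $\otimes_{A}$. A map $f$ of $A$-modules is \emph{phantom} if $\pi_{*}(f\otimes N)=0$ for every $A$-module $N$.

\begin{df}
Let $A\to B$ be a morphism of rings, with fiber $\iota:I\to A$. Its \emph{index} is the least $n\geq 1$ such that $\iota^{\otimes n}:I^{\otimes n}\to A$ is phantom, or $\infty$ if there is none. It is \emph{pure} if its index is $1$, and \emph{descendable} if some $\iota^{\otimes n}$ is null.
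\end{df}

Maps of finite index are called weakly phantom descendable in \cite{mm}. They need not be descendable \cite{ze}. Base change does not increase the index. If the index is at most $n$, any product of $n$ elements of $\ker(\pi_{*}A\to\pi_{*}B)$ is zero.

The next lemma adapts the direct sum argument of Emmanouil \cite{em}.

\begin{lem}\label{unif}
Let $(J_{n})$ be a tower of $A$-modules such that $\lim_{n}(J_{n}\otimes N)\simeq 0$ for every $N$. Then for every $m$ there is an $n\geq m$ such that $J_{n}\to J_{m}$ is phantom.
\end{lem}

\pf Write $t$ for the transition maps. By hypothesis, for every $N$ the endomorphism $(y_{n})\mapsto(y_{n}-ty_{n+1})$ of $\prod_{n\geq m}\pi_{0}(J_{n}\otimes N)$ is bijective. Suppose the conclusion fails for $m$. For each $j\geq m$ choose $N_{j}$ and $x_{j}\in\pi_{0}(J_{j}\otimes N_{j})$ with $t^{j-m}x_{j}\neq 0$. Put $N=\bigoplus_{j}N_{j}$, and solve the equations $y_{n}-ty_{n+1}=x_{n}$. By uniqueness of the solution for the module $N_{j}$, the component of $y_{n}$ in $\pi_{0}(J_{n}\otimes N_{j})$ is $t^{j-n}x_{j}$ if $n\leq j$, and zero otherwise. Thus $y_{m}\in\bigoplus_{j}\pi_{0}(J_{m}\otimes N_{j})$ has infinitely many nonzero components, which is absurd. \eop

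\begin{thm}\label{cech}
Let $A\to B$ be a morphism with conerve $B^{\bullet}$. The following are equivalent.
\begin{enumerate}
\item $N\simeq\lim(N\otimes B^{\bullet})$ for every $A$-module $N$.
\item The index of $A\to B$ is finite.
\item The functor $A\Mod\to\lim(B^{\bullet}\Mod)$ is an equivalence.
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(3)$ is known \cite[Thm.~5.30, Ex.~5.31]{mm}, and we include a proof for completeness. For a relative of $(1)\Rightarrow(2)$, with a different notion of descent, see \cite[Prop.~5.20]{ao}.

\medskip

\pf The tower of fibers of the maps $A\to\mathrm{Tot}_{n-1}B^{\bullet}$ is $(I^{\otimes n})$ \cite[Prop.~2.14]{mnn2}. So (1) implies (2) by Lemma \ref{unif}. Conversely, (2) makes the towers $\pi_{*}(I^{\otimes n}\otimes N)$ pro-zero, which gives (1). Condition (1) says that the functor in (3) is fully faithful. It remains to deduce essential surjectivity from (2).

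Let $M^{\bullet}$ be an object of the limit, $T_{j}=\mathrm{Tot}_{j}M^{\bullet}$ and $M=\lim T_{j}$. We must show that $B\otimes M\to M^{0}$ is an equivalence. Consider the homological functor $h(N)=(\pi_{0}(N\otimes T_{j}))_{j}$, with values in pro-abelian groups. The cosimplicial $B$-module $B\otimes M^{\bullet}$ is split, with limit $M^{0}$. Hence $h(N)$ is isomorphic to a constant pro-group whenever $N$ is a $B$-module. Such pro-groups are closed under kernels, cokernels and extensions.

Let $n$ be the index and $A_{n}=\cofib(\iota^{\otimes n})$. This is a finite extension of the $B$-modules $B\otimes I^{\otimes j}$, so $h(N\otimes A_{n})$ is constant for all $N$. Moreover $h(N)\to h(N\otimes A_{n})$ is injective for all $N$, because $\iota^{\otimes n}$ is phantom. Putting $N'=\cofib(N\to N\otimes A_{n})$, we find that
$$h(N)=\ker\big(h(N\otimes A_{n})\to h(N'\otimes A_{n})\big)$$
is constant for every $N$. It follows that $H(N)=\pi_{0}\lim_{j}(N\otimes T_{j})$ injects into $\pi_{0}(N\otimes T_{j})$ for some $j$ depending on $N$.

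Now let $N=\bigoplus N_{\alpha}$ and $z\in H(N)$. The image of $z$ in $\pi_{0}(N\otimes T_{j})$ is fixed by the projector $q$ of $N$ onto a finite subsum, so $z=qz$. Thus $H$ preserves direct sums. The exact functor $N\mapsto\lim(N\otimes T_{j})$ therefore preserves colimits, and so it is $N\mapsto N\otimes M$. Taking $N=B$ gives $B\otimes M\simeq M^{0}$. \eop

\begin{rmk}\label{finest}
\emph{The maps of finite index form a topology, which is then the finest \v{C}ech-subcanonical one. Only composition needs an argument. Let $A\to B$ and $B\to C$ have indices $n$ and $m$, and let $J=\fib(A\to C)$. The map $J\otimes B\to B$ factors through $\fib(B\to C)$. So for every $N$, the image of $\pi_{*}(J^{\otimes m}\otimes N)$ in $\pi_{*}N$ dies in $N\otimes B$, and hence lies in the image of $\pi_{*}(I\otimes N)$. Applying this $n$ times shows that $A\to C$ has index at most $nm$.}
\end{rmk}

We can now prove the statement \cite[Thm.~3.2.1]{tv} for our topologies, and for all modules.

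\begin{cor}\label{modules}
The following are equivalent: $\tau$ is subcanonical; $A\mapsto A\Mod$ is a stack; $A\mapsto\mathsf{Perf}(A)$ is a stack. The three \v{C}ech analogs are also equivalent, and they hold if and only if every covering map has finite index.
\end{cor}

\pf Perfect modules are the dualizable ones, and dualizability in a limit is checked termwise. So descent for modules implies descent for $\mathsf{Perf}$. Taking endomorphisms of the unit, the latter implies that $\tau$ is (\v{C}ech-)subcanonical. The \v{C}ech case now follows from Lemma \ref{tilde} and Theorem \ref{cech}.

Suppose that $\tau$ is subcanonical. For a hypercover, $A\Mod\to\lim(B^{\bullet}\Mod)$ is fully faithful by Lemma \ref{tilde}. It thus suffices to show that the functor $F$ sending $A$ to the space of $A$-modules is a stack. It is a sheaf by the \v{C}ech case. For $P,P'\in F(A)$, the functor
$$C\mapsto\Map_{C\Mod}(P\otimes C,P'\otimes C)=\Map_{A\Mod}(P,P'\otimes C)$$
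is a stack on $A\Alg$. So is its subfunctor of equivalences, since base change along a covering map is conservative. Thus the path sheaves of $F$ are hypercomplete. Hypercompletion is left exact and fixes the corepresentable functors, so the map from $F$ to its hypercompletion is a monomorphism. It is also an effective epimorphism, hence an equivalence. \eop

\subsection{Descent for hypercovers}

We begin with an obstruction. Like the familiar examples of non-hypercomplete topoi \cite[\S 6.5.4]{htt}, it comes from an infinite product.

\begin{lem}\label{obstr}
Let $\tau$ be subcanonical. For $i\geq 1$, let $A_{i}\to B_{i}$ be a covering map, $Q_{i}$ an $A_{i}$-module, and $e_{i}\in\pi_{*}Q_{i}$ a class which dies in $Q_{i}\otimes_{A_{i}}B_{i}$. Then $e_{1}\otimes\dots\otimes e_{n}=0$ in $\pi_{*}(Q_{1}\otimes_{k}\dots\otimes_{k}Q_{n})$ for some $n$.
\end{lem}

\pf We may assume that the $e_{i}$ have degree $0$. Let $A$ be the coproduct of all the $A_{i}$ in $k\Alg$, and put
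$$Q'_{i}=Q_{i}\otimes_{A_{i}}A,\qquad T_{n}=Q'_{1}\otimes_{A}\dots\otimes_{A}Q'_{n},\qquad T=\colim_{n}T_{n},$$
where $T_{n}\to T_{n+1}$ is given by $e_{n+1}$. For an $A$-algebra $C$, any class in $\pi_{*}(T\otimes_{A}C)$ comes from some $T_{n}\otimes_{A}C$. It then dies on the covering $C\to C\otimes_{A_{n+1}}B_{n+1}$. So the homotopy sheaves of $\widetilde{T}$ vanish. As $\widetilde{T}$ is hypercomplete, $T\simeq 0$. But as a spectrum $T$ is $\colim_{n}(Q_{1}\otimes_{k}\dots\otimes_{k}Q_{n})$, and the vanishing of the image of $e_{1}$ is the assertion. \eop

In the other direction, let $V$ be a $k$-module with a unit $k\to V$ and a unital product in the homotopy category. Let $\langle V\rangle\subset A\Mod$ be the thick subcategory generated by all the modules $V\otimes_{k}N$. Let $\tau_{V}$ consist of the maps $A\to B$ whose fiber $\iota:I\to A$ satisfies the two conditions
\begin{itemize}
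\item $V\otimes_{k}\iota$ is phantom;
\item $I\in\langle V\rangle$.
\end{itemize}
The first condition says that $\pi_{*}(V\otimes_{k}N)\to\pi_{*}(V\otimes_{k}N\otimes_{A}B)$ is always injective. Both are therefore stable under composition, base change and finite products, and $\tau_{V}$ is a topology. For $V=k$ it consists of the pure maps.

\begin{lem}\label{supply}
The topology $\tau_{V}$ is subcanonical.
\end{lem}

\pf We first show that $\widetilde{V\otimes_{k}N}$ is always a stack. For a covering map $A\to B$, let $\mathcal{C}(N)$ be the augmented cochain complex
$$0\to\pi_{*}(V\otimes_{k}N)\to\pi_{*}(V\otimes_{k}N\otimes_{A}B)\to\pi_{*}(V\otimes_{k}N\otimes_{A}B\otimes_{A}B)\to\cdots.$$
It is contractible if $N$ is a $B$-module. The first condition gives an exact sequence
$$0\to\mathcal{C}(N)\to\mathcal{C}(B\otimes_{A}N)\to\mathcal{C}(\Sigma I\otimes_{A}N)\to 0.$$
Hence $H^{s}\mathcal{C}(N)\cong H^{s-1}\mathcal{C}(\Sigma I\otimes_{A}N)$, and all the $\mathcal{C}(N)$ are exact by induction on $s$. So the Eilenberg--Mac Lane functors attached to the homotopy presheaves of $\widetilde{V\otimes_{k}N}$ are \v{C}ech stacks of spectra. Being truncated, they are stacks. By the objectwise Postnikov tower, $\Omega^{\infty}\widetilde{V\otimes_{k}N}$ is a stack. Applying this to the shifts of $N$ proves the claim.

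Now let $A\to B^{\bullet}$ be a hypercover, and let $J_{m}$ be the finite limit of $\fib(A\to B^{\bullet})$ over the degrees $\leq m$. We must show that $\lim_{m}(J_{m}\otimes_{A}N)\simeq 0$ for all $N$. Each $A\to B^{j}$ is a covering map, so $J_{m}\in\langle V\rangle$.

Put $K=\fib(k\to V)$ and $V^{(r)}=\cofib(K^{\otimes r}\to k)$. The modules $W$ for which $K^{\otimes r}\otimes_{k}W\to W$ is null for large $r$ form a thick subcategory. It contains $\langle V\rangle$, because the product on $V$ splits $V\to V\otimes_{k}V$. Given $m$, we can thus choose $r$ such that $J_{m}\to V^{(r)}\otimes_{k}J_{m}$ is split injective.

Since $V^{(r)}$ is a finite extension of the modules $V\otimes_{k}K^{\otimes j}$, the first step shows that the tower $(V^{(r)}\otimes_{k}J_{n})_{n}$ satisfies the hypothesis of Lemma \ref{unif}. So $V^{(r)}\otimes_{k}J_{n}\to V^{(r)}\otimes_{k}J_{m}$ is phantom for some $n$. By the choice of $r$, so is $J_{n}\to J_{m}$. The towers $\pi_{*}(J_{m}\otimes_{A}N)$ are therefore pro-zero. \eop

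\begin{thm}\label{hyper}
\begin{enumerate}
\item If $k$ is a field, a topology is subcanonical if and only if all its covering maps are pure.
\item If $k=S$, there is no finest subcanonical topology.
\end{enumerate}
\end{thm}

\pf (1) Sufficiency is Lemma \ref{supply} with $V=k$. If a covering map $A\to B$ is not pure, there are a module $Q$ and a class $e\neq 0$ in $\pi_{*}Q$ which dies in $Q\otimes_{A}B$. Over a field all the $e^{\otimes n}$ are nonzero, so Lemma \ref{obstr} applies.

(2) Fix a prime $p$ and let $R=MU_{(p)}$. Let $v_{0}=p$, and let $v_{1},v_{2},\dots$ be the usual polynomial generators, so that the ideals $(v_{0},\dots,v_{n})\subset\pi_{*}R$ are invariant. Put
$$V_{n}=R/(v_{0},\dots,v_{n}),\qquad E_{n}=R/(v_{0}^{2},\dots,v_{n}^{2}).$$
Both have unital products in the homotopy category of $R$-modules \cite[Ch.~V]{ekmm}, and $E_{n}$ is a finite extension of shifts of $V_{n}$.

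By invariance, the class $v_{n}$ of the right-hand factor vanishes in $\pi_{*}(V_{n}\otimes_{S}R)$. This right $R$-module has a unital product, so $v_{n}$ acts on it by a null map. Tensoring over $R$ with $E_{n}$, we see that the map of spectra $f_{n}=v_{n}:\Sigma^{|v_{n}|}E_{n}\to E_{n}$ satisfies $V_{n}\otimes_{S}f_{n}\simeq 0$. Consider
$$A_{n}=S\oplus E_{n}\longrightarrow B_{n}=S\oplus\cofib(f_{n}).$$
Its fiber is $\Sigma^{|v_{n}|}E_{n}$, with $A_{n}$ acting through $S$, and $\iota$ factors through $f_{n}$. So this map belongs to $\tau_{V_{n}}$. It kills the class $e_{n}=v_{n}\in\pi_{*}E_{n}\subset\pi_{*}A_{n}$.

The projections $A_{i}\to E_{i}\to E_{n}$, followed by the product of $E_{n}$, send $e_{0}\otimes\dots\otimes e_{n}$ to $v_{0}\cdots v_{n}$. This is nonzero in $\pi_{*}R/(v_{0}^{2},\dots,v_{n}^{2})$. By Lemma \ref{obstr}, no subcanonical topology is finer than all of the subcanonical topologies $\tau_{V_{n}}$. \eop

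\section{Brave new sites}

We recall the definitions of \cite[\S 2]{tv}. A morphism $A\to B$ is
\begin{itemize}
\item a \emph{formal Zariski open immersion} if $B\otimes_{A}B\to B$ is an equivalence;
\item \emph{formally thh-\'etale} if $\Map_{A\Alg}(B,C)$ is discrete for all $C$;
\item \emph{formally \'etale} if its topological cotangent complex $L_{B/A}$ vanishes.
\end{itemize}
Each condition implies the next. The word ``formal'' is dropped when $B$ is finitely presented over $A$. In each of the six cases, a finite family of such morphisms $A\to B_{i}$ is a covering if the functors $-\otimes_{A}B_{i}$ are jointly conservative. The resulting maps $A\to\prod B_{i}$ form a topology in the sense of Definition \ref{top}. A finite product of \'etale (resp.\ thh-\'etale) $A$-algebras is again \'etale (resp.\ thh-\'etale).

\subsection{The Zariski topology}

\begin{lem}\label{zarcech}
Every formal Zariski covering map is descendable.
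\end{lem}

This is a standard strengthening of \cite[Lem.~3.1.3]{tv}.

\medskip

\pf Let $I$ be the fiber of $A\to\prod_{i=1}^{m}B_{i}$, and $I_{i}$ that of $A\to B_{i}$. The map $I^{\otimes m}\to A$ factors through $I_{1}\otimes_{A}\dots\otimes_{A}I_{m}$. This module is killed by each $-\otimes_{A}B_{i}$, so it is zero. \eop

Consider now the punctured plane (compare \cite[Rem.~2.1.9]{tv}). With $k[x,y]=k\otimes_{S}\Sigma^{\infty}_{+}\mathbb{N}^{2}$, put
$$U=k[x^{\pm1},y]\times_{k[x^{\pm1},y^{\pm1}]}k[x,y^{\pm1}],\qquad U'=k[x^{\pm1},y]\times k[x,y^{\pm1}].$$
Then $U'\simeq U[x^{-1}]\times U[y^{-1}]$ and $U/(x,y)\simeq 0$. By (\ref{koszul}), $U\to U'$ is a Zariski covering map. These $k$-modules are $\mathbb{Z}^{2}$-graded. In bidegree $(-1,-1)$ the module $U$ is $\Sigma^{-1}k$, while $U'$ is zero. Let $e\in\pi_{-1}U$ be the generator of this summand.

\begin{thm}\label{zar}
The Zariski topology over $k$ is not subcanonical. Consequently none of the six topologies is.
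\end{thm}

\pf The class $e$ dies in $U'$. On the other hand $e^{\otimes n}$ generates a summand $\Sigma^{-n}k$ of $U^{\otimes_{k}n}$, so it is never zero. Apply Lemma \ref{obstr}. The other five topologies are finer than the Zariski topology. \eop

\subsection{The \'etale topology over a rational base}

We use the following facts from \cite[\S 3]{ma1}. A map $A\to B$ is descendable if and only if the thick tensor ideal generated by $B$ contains $A$. Descendable maps are stable under composition, base change and finite products. If a composite $A\to B\to C$ is descendable, so is $A\to B$. In particular, descendability may be checked after a descendable base change. Finally, a faithfully flat map of discrete rings with countable source is descendable.

We model rational rings by unbounded commutative differential graded algebras (cdga's). Every algebra has a cell model, which is the filtered union of its finite subcomplexes. So a finitely presented algebra is a retract of a finite cell algebra. Below, $u$ is a variable of degree $2$.

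\begin{lem}\label{even}
Let $\kappa$ be a field of characteristic zero. Let $D$ be a cdga over $\kappa[u^{\pm1}]$ which is finitely generated as a graded algebra. Then there are a finitely generated discrete $\kappa$-algebra $R$ and a descendable map $D\to R[u^{\pm1}]$ of $\kappa[u^{\pm1}]$-algebras.
\end{lem}

Mathew proved that killing an odd homotopy class of a rational ring is descendable \cite[Prop.~3.8]{ma2}. Here we kill odd elements which need not be cycles.

\medskip

\pf Choose homogeneous generators. Let $\xi_{1},\dots,\xi_{s}$ be the odd ones, and put $f_{i}=d\xi_{i}$. The ideal generated by the $\xi_{i}$ and the $f_{i}$ is stable under $d$. The ordinary quotient of $D$ by it is concentrated in even degrees. It is thus of the form $R[u^{\pm1}]$, with zero differential and $R$ finitely generated.

Let $\mathcal{T}\subset D\Mod$ be the thick tensor ideal generated by $R[u^{\pm1}]$. It contains every dg-module over $R[u^{\pm1}]$. It also contains every dg-module $N$ strictly annihilated by the $f_{i}$. Indeed, the $(\xi_{1},\dots,\xi_{s})^{j}N$ are then dg-submodules, they vanish for $j>s$, and their successive quotients are dg-modules over $R[u^{\pm1}]$.

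Regard the Koszul complex of $D$ on the even cycles $f_{1},\dots,f_{s}$ as a bounded complex in the abelian category of dg-modules. Its homology objects are dg-modules strictly annihilated by the $f_{i}$. Filtering by the canonical truncations, we see that its total dg-module lies in $\mathcal{T}$. This total module is the iterated cofiber $D/(f_{1},\dots,f_{s})$. Each $f_{i}$ is a boundary, so this cofiber contains $D$ as a retract. Hence $D\in\mathcal{T}$. \eop

It follows that \emph{a nonzero finitely presented $\kappa[u^{\pm1}]$-algebra maps to $K[u^{\pm1}]$ for some finite field extension $K$ of $\kappa$}. Indeed, it is a retract of some $D$ as above, and $R\neq 0$ because $D\not\simeq 0$. This consequence is a form of the height zero case of \cite{bsy}.

\begin{lem}\label{open}
Let $R$ be a finitely generated discrete $\mathbb{Q}$-algebra and $E$ an \'etale $R[u^{\pm1}]$-algebra. Then
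$$W=\{\pp\in Spec\,R \ |\ E\otimes_{R}\kappa(\pp)\not\simeq 0\}$$
is open. If $Spec\,R[g^{-1}]\subset W$, there are a faithfully flat discrete $R[g^{-1}]$-algebra $C$ and a map $E\to C[u^{\pm1}]$ of $R[u^{\pm1}]$-algebras.
\end{lem}

\pf Let $\pp\in W$. By the preceding remark there is a map $\phi:E\to K[u^{\pm1}]$ with $K$ finite over $\kappa(\pp)$. Choose a coefficient field in the completion $\widehat{R}_{\pp}$, and put $C_{\pp}=K\otimes_{\kappa(\pp)}\widehat{R}_{\pp}$. This is a complete local ring, with maximal ideal $\mathfrak{m}$ and residue field $K$, and it is faithfully flat over $R_{\pp}$.

The maps of discrete rings $C_{\pp}/\mathfrak{m}^{n+1}\to C_{\pp}/\mathfrak{m}^{n}$ are square-zero extensions of $E_{\infty}$-algebras over $R$ \cite[\S 7.4.1]{ha}, and remain so after adjoining $u^{\pm1}$. Since $L_{E/R[u^{\pm1}]}\simeq 0$, the map $\phi$ lifts through all of them. We obtain
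$$E\longrightarrow\lim_{n}\,(C_{\pp}/\mathfrak{m}^{n})[u^{\pm1}]\simeq C_{\pp}[u^{\pm1}].$$
For $\mathfrak{q}\subset\pp$ the ring $C_{\pp}\otimes_{R}\kappa(\mathfrak{q})$ is nonzero, so $\mathfrak{q}\in W$. Thus $W$ is stable under generization.

By finite presentation, $\phi$ factors through $R'[u^{\pm1}]$ for a finitely generated $R/\pp$-subalgebra $R'\subset K$. The image of $Spec\,R'$ lies in $W$. By Chevalley's theorem it contains a nonempty open subset of the closure of $\pp$. These two properties imply that $W$ is open \cite[Thm.~24.2]{mat}.

For the last assertion, let $C$ be the product of the $C_{\pp}$ over all $\pp\in Spec\,R[g^{-1}]$. It is flat because $R[g^{-1}]$ is noetherian, and all its fibers are nonzero. The maps above combine into a map $E\to\prod C_{\pp}[u^{\pm1}]\simeq C[u^{\pm1}]$. \eop

\begin{thm}\label{rational}
Let $A$ be a rational ring, and $B$ an \'etale $A$-algebra such that $-\otimes_{A}B$ is conservative. Then $A\to B$ is descendable.
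\end{thm}

\pf The map $A\to A[u^{\pm1}]$ splits as a map of modules, so it is descendable. We may therefore assume that $A$ is a $\mathbb{Q}[u^{\pm1}]$-algebra. Write it as a filtered colimit of finite cell algebras. The $\infty$-categories of finitely presented algebras and of perfect modules commute with filtered colimits of the base ring. So $B\simeq A\otimes_{A_{0}}B_{0}$, with $A_{0}$ a finite cell algebra and $B_{0}$ finitely presented over $A_{0}$. The perfect module $L_{B_{0}/A_{0}}$ vanishes after base change to $B$. Enlarging $A_{0}$, we may assume that $B_{0}$ is \'etale over $A_{0}$. We do not claim that it is conservative.

Make the descendable base change $A_{0}\to R[u^{\pm1}]$ given by Lemma \ref{even}. We may then assume that $A$ is an $R[u^{\pm1}]$-algebra and $B\simeq A\otimes_{R[u^{\pm1}]}E$, with $R$ and $E$ as in Lemma \ref{open}. Write $W=\bigcup_{i=1}^{m}Spec\,R[g_{i}^{-1}]$.

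The $R$-module $E/(g_{1},\dots,g_{m})$ vanishes after tensoring with any residue field of $R$. As $R$ is noetherian, it is zero \cite[Lem.~2.12]{ne}. Hence $B/(g_{1},\dots,g_{m})\simeq 0$, and by conservativity $A/(g_{1},\dots,g_{m})\simeq 0$. By (\ref{koszul}), the $A[g_{i}^{-1}]$ form a Zariski covering of $A$. Let $C_{i}$ be the faithfully flat $R[g_{i}^{-1}]$-algebra of Lemma \ref{open}, and consider
$$A\longrightarrow\prod_{i}A[g_{i}^{-1}]\longrightarrow\prod_{i}A\otimes_{R}C_{i}.$$
The first map is descendable by Lemma \ref{zarcech}, and the second because $R$ is countable. The composite factors through $B$, by means of the maps $E\to C_{i}[u^{\pm1}]$. So $A\to B$ is descendable. \eop

\subsection{The \'etale topology over other bases}

Our counterexamples are coverings $\{A\to B,\ A\to A[z^{-1}]\}$ with $B[z^{-1}]\simeq 0$. The conerve of $A\to B\times A[z^{-1}]$ is then the product of the two conerves. So \v{C}ech descent would give a decomposition
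\begin{equation}\label{split}
A\simeq A'\times A[z^{-1}],\qquad\textrm{with $A\to B$ factoring through $A'$.}
\end{equation}

Let $C_{p}$ be cyclic of prime order, with generator $g$. Let $L$ be a faithful complex character, $S(L)$ its unit circle and $S^{L}$ its one-point compactification. For a suitable $L$ there are cofiber sequences of spectra with $C_{p}$-action
\begin{equation}\label{circle}
\Sigma^{\infty}_{+}C_{p}\xrightarrow{\,g-1\,}\Sigma^{\infty}_{+}C_{p}\to\Sigma^{\infty}_{+}S(L),\qquad \Sigma^{\infty}_{+}S(L)\to S\to S^{L}.
\end{equation}

\begin{lem}\label{charp}
If $k\otimes_{S}\Fp\not\simeq 0$, the thh-\'etale topology over $k$ is not \v{C}ech-subcanonical.
\end{lem}

\pf Let $R=C^{*}(BC_{p};\Fp)$, and let $y\in\pi_{-2}R$ be the Euler class of $L$. The augmentation $R\to\Fp$ is a $C_{p}$-Galois extension \cite[Prop.~5.6.3]{ro}, well known not to be faithful. In particular $\Fp$ is a perfect $R$-module \cite[Prop.~6.2.1]{ro}, and $\Fp\otimes_{R}\Fp\to\Fp$ is the localization at an idempotent.

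For an $R$-algebra $C$, put $C'=\Fp\otimes_{R}C$. Any $C$-algebra map $C'\to C$ is a base change of $\Fp\otimes_{R}\Fp\to\Fp$. Hence $\Map_{R\Alg}(\Fp,C)$ is the set of idempotents $\epsilon\in\pi_{0}C'$ for which $C\to C'[\epsilon^{-1}]$ is an equivalence. The cofiber of this last map is perfect, so this set commutes with filtered colimits in $C$. Thus $R\to\Fp$ is thh-\'etale.

Take Borel cochains in (\ref{circle}) and use the Thom isomorphism. This shows that $R/y$ is the fiber of an endomorphism of the $R$-module $\Fp$. So $N\otimes_{R}\Fp\simeq 0$ implies $N/y\simeq 0$. By (\ref{koszul}), $\{R\to\Fp,\ R\to R[y^{-1}]\}$ is a thh-\'etale covering.

Put $k'=k\otimes_{S}\Fp$ and make the base change to $A=k'\otimes_{\Fp}R$. We get the covering $\{A\to k',\ A\to A[y^{-1}]\}$, with $k'[y^{-1}]\simeq 0$. Multiplication by $y$ is injective on $\pi_{*}A=\pi_{*}k'\otimes_{\Fp}H^{-*}(BC_{p};\Fp)$. So (\ref{split}) would force $A'\simeq 0$. This is impossible, since $A'$ maps to $k'\not\simeq 0$. \eop

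For the second example we need two results. Here $K(n)$ is Morava $K$-theory at $p$, with $K(0)=\mathbb{Q}$ and $K(\infty)=\Fp$.
\begin{itemize}
\item[(a)] A simply connected space whose homotopy groups are finite $p$-groups, and whose $v_{1}$-periodic homotopy groups vanish, has zero reduced $KU$-homology. This goes back to Bousfield; see \cite[Prop.~2.11, Rem.~2.12]{lmmt} with $n=1$.
\item[(b)] For $0\leq n<\infty$, a $K(n)$-acyclic $E_{\infty}$-ring is $K(n+1)$-acyclic. This is due to Mathew, Naumann and Noel \cite{mnn1} for $n=0$, and to Hahn \cite{hahn} in general.
\end{itemize}

\begin{lem}\label{heightone}
If $k\otimes_{S}K(1)\not\simeq 0$, the thh-\'etale topology over $k$ is not \v{C}ech-subcanonical.
\end{lem}

\pf Let $k'$ be the $p$-completion of $k\otimes_{S}KU$. It is not $K(1)$-acyclic, so $k'\otimes_{S}\mathbb{Q}\not\simeq 0$ by (b). Let $X$ be the cofiber of the Adams self-map of the Moore spectrum $S/p$. It is a connective finite spectrum of type $2$, with $\pi_{0}X=C_{p}$. Consider the group algebras and the base change
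$$D=k'[\Omega^{\infty}X]\longrightarrow A=k'[C_{p}],\qquad B=A\otimes_{D}k',$$
where $D\to k'$ is the augmentation.

We first show that $A\to B$ is thh-\'etale. For a $k'$-algebra $C$ we have $\Map_{k'\Alg}(D,C)\simeq\Map(X,gl_{1}C)$. As $X$ is finite, $D$ is finitely presented over $k'$, and hence $k'$ is finitely presented over $D$. For a $D$-algebra $C$, the space $\Map_{D\Alg}(k',C)$ is either empty or equivalent to $\Omega\Map(X,gl_{1}C)$. It is discrete, because
$$\Omega^{2}\Map(X,gl_{1}C)\simeq\Map_{k'\Alg}(k'[\Omega^{\infty}\Sigma^{2}X],C)$$
and $k'[\Omega^{\infty}\Sigma^{2}X]\simeq k'$ by (a). So $D\to k'$ is thh-\'etale, and so is its base change $A\to B$.

Put $z=g-1\in\pi_{0}A$. It comes from the augmentation ideal of $\pi_{0}D$, so it vanishes in $B$. Identify $A$-modules with $k'$-modules with $C_{p}$-action. The Thom isomorphism gives $k'\otimes_{S}S^{L}\simeq\Sigma^{2}k'$ with trivial action. By (\ref{circle}), $A/z$ is then the fiber of a map of $A$-modules $k'\to\Sigma^{2}k'$. Since the augmentation $A\to k'$ factors through $B$, we have
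$$N\otimes_{A}B\simeq 0\ \Longrightarrow\ N\otimes_{A}k'\simeq 0\ \Longrightarrow\ N/z\simeq 0.$$
So $\{A\to B,\ A\to A[z^{-1}]\}$ is a thh-\'etale covering, with $B[z^{-1}]\simeq 0$.

Suppose that (\ref{split}) holds, and let $\epsilon\in\pi_{0}A=(\pi_{0}k')[C_{p}]$ be the idempotent with $\epsilon A=A[z^{-1}]$. It vanishes in $B$, hence in $k'$, so it is a multiple of $z$. As $z^{p}$ is a multiple of $p$, so is $\epsilon=\epsilon^{p}$. Thus $p$ is invertible on the $p$-complete spectrum $\epsilon A$, which must be zero. This means that $z^{m}=0$ in $(\pi_{0}k')[C_{p}]$ for some $m$. But $z^{m}\neq 0$ in $\mathbb{Z}[C_{p}]$, so a nonzero integer vanishes in $\pi_{0}k'$. This contradicts $k'\otimes_{S}\mathbb{Q}\not\simeq 0$. \eop

\begin{cor}\label{nonrat}
If $k$ is not rational, the thh-\'etale topology over $k$ is not \v{C}ech-subcanonical.
\end{cor}

\pf Choose $p$ with $k/p\not\simeq 0$. The associative ring spectrum $k\otimes_{S}\mathrm{End}(S/p)$ is nonzero, $p$-local and rationally trivial. By the nilpotence theorem \cite[Thm.~3]{hs}, it has nonzero $K(n)$-homology for some $1\leq n\leq\infty$. Then so does $k$. If $n=\infty$, apply Lemma \ref{charp}. Otherwise $k\otimes_{S}K(1)\not\simeq 0$ by (b), and Lemma \ref{heightone} applies. \eop

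\subsection{The formal \'etale topologies}

\begin{lem}\label{formal}
The formal thh-\'etale topology over $k$ is not \v{C}ech-subcanonical.
\end{lem}

\pf Let $U_{n}\to U'_{n}$ be the $n$-th tensor power over $k$ of the map $U\to U'$ of \S 3.1. It is thh-\'etale and conservative. It kills $n$ classes whose product is $e^{\otimes n}\neq 0$, so its index exceeds $n$. Put
$$A^{(m)}=U_{1}\times\dots\times U_{m}\times k,\qquad B^{(m)}=U'_{1}\times\dots\times U'_{m}\times k.$$
Let $A\to B$ be the colimit over $m$, with transition maps given by the units $k\to U_{m+1}\times k$ and $k\to U'_{m+1}\times k$. The space
$$\Map_{A\Alg}(B,C)\simeq\lim_{m}\Map_{A^{(m)}\Alg}(B^{(m)},C)$$
is discrete, so $A\to B$ is formally thh-\'etale.

Let $\epsilon_{n}\in\pi_{0}A$ be the idempotent of the factor $U_{n}$. Inverting $\epsilon_{n}$ turns $A\to B$ into $U_{n}\to U'_{n}$, and inverting all the $1-\epsilon_{n}$ turns it into the identity of $k$. If $N\otimes_{A}B\simeq 0$, the first fact gives $\epsilon_{n}N\simeq 0$ for all $n$. The second then gives $N\simeq N\otimes_{A}B\simeq 0$. So $A\to B$ is a covering map. Its index exceeds every $n$, and Corollary \ref{modules} applies. \eop

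\begin{thm}\label{table}
Let $k\neq 0$ be any commutative ring spectrum.
\begin{enumerate}
\item None of the six brave new topologies over $k$ is subcanonical.
\item The Zariski and formal Zariski topologies are \v{C}ech-subcanonical.
\item The \'etale topology is \v{C}ech-subcanonical if and only if $k$ is rational. The same holds for the thh-\'etale topology.
\item The formal \'etale and formal thh-\'etale topologies are not \v{C}ech-subcanonical.
\end{enumerate}
\end{thm}

\pf Point (1) is Theorem \ref{zar}. By Corollary \ref{modules}, the positive assertions follow from Lemma \ref{zarcech} and Theorem \ref{rational}. The remaining ones follow from Corollary \ref{nonrat} and Lemma \ref{formal}, since (formal) thh-\'etale coverings are (formal) \'etale coverings. \eop

\section{Moduli of algebra structures}

\subsection{The affine stack of structures}

By a \emph{prop} we mean a small symmetric monoidal $\infty$-category $\mathcal{P}$, with an object $c$ such that every object is equivalent to a tensor power of $c$. A \emph{$\mathcal{P}$-algebra} over $A$ is a symmetric monoidal functor $\mathcal{P}\to A\Mod$. Its underlying module is the image of $c$. Algebras over a one-colored $\infty$-operad are of this form, by means of the monoidal envelope \cite[\S 2.2.4]{ha}.

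Fix a topology $\tau$ and a perfect $k$-module $M$. Let $\underline{Alg}_{\mathcal{P},M}(A)$ be the space of $\mathcal{P}$-algebras over $A$ whose underlying module is $\tau$-locally equivalent to $M\otimes_{k}A$. For associative unital algebras this is the functor $\underline{Ass}_{M}$ of \cite[\S 4.2]{tv}. Let $Z(A)$ be the space of $\mathcal{P}$-algebras over $A$ together with an equivalence between the underlying module and $M\otimes_{k}A$.

\begin{lem}\label{affine}
The functor $Z$ is corepresentable by a $k$-algebra.
\end{lem}

\pf Let $A=\lim A_{i}$ be a small limit in $k\Alg$. Tensoring with a perfect module preserves limits, so the symmetric monoidal functor $\mathsf{Perf}(A)\to\lim\mathsf{Perf}(A_{i})$ is fully faithful. Any symmetric monoidal functor from $\mathcal{P}$ to the limit which sends $c$ to $(M\otimes_{k}A_{i})_{i}$ lands in its essential image. Hence $Z(A)\simeq\lim Z(A_{i})$.

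Moreover $\mathsf{Perf}$ preserves filtered colimits, and $\mathcal{P}$ is $\lambda$-compact for some regular cardinal $\lambda$. So $Z$ is accessible. An accessible limit-preserving functor from a presentable $\infty$-category to spaces is corepresentable \cite[5.5.2.7]{htt}. \eop

The functor $\underline{Aut}(M)$ of automorphisms of $M$ is affine and smooth over $k$, by the argument of \cite[Lem.~4.1.2]{tv}. Explicitly, the endomorphisms of $M$ are corepresented by the free $k$-algebra on the perfect module $M\otimes_{k}M^{\vee}$. The automorphisms form the locus where the cofiber of the universal endomorphism vanishes, and this is a Zariski open immersion by \cite[Lem.~2.1.6]{tv}.

\subsection{The main theorem}

As in \cite[Def.~3.3.2]{tv}, a (\v{C}ech) stack is \emph{geometric} if it is the realization of a groupoid object $X_{*}$, with $X_{0}$ and $X_{1}$ affine and $d_{0}:X_{1}\to X_{0}$ smooth.

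\begin{thm}\label{main}
Let $\tau$ be a topology over $k$. Let $M_{0}=k\oplus M'$, where $M'$ is a perfect $k$-module such that $M'\otimes_{k}-$ is conservative; for example, $M_{0}=k^{r}$ with $r\geq 2$. The following are equivalent.
\begin{enumerate}
\item The topology $\tau$ is subcanonical.
\item For every prop $\mathcal{P}$ and every perfect $k$-module $M$, the functor $\underline{Alg}_{\mathcal{P},M}$ is a geometric stack.
\item The functor $\underline{Ass}_{M_{0}}$ is a stack.
\end{enumerate}
If $k$ is a field, these conditions hold if and only if every covering map is pure.

For arbitrary $k$, the \v{C}ech analogs of the three conditions are also equivalent. They hold if and only if every covering map has finite index.
\end{thm}

\pf We treat stacks; the \v{C}ech case is the same, with conerves in place of hypercovers. The two assertions on covering maps then follow from Theorem \ref{hyper} and Corollary \ref{modules}.

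Assume (1). By Corollary \ref{modules}, $A\mapsto A\Mod$ is a stack of symmetric monoidal $\infty$-categories. So the spaces of all $\mathcal{P}$-algebras form a stack. The subfunctor $\underline{Alg}_{\mathcal{P},M}$ is defined by a local condition, so it is a stack as well.

For geometricity we use the quotient presentation of \cite{tv}. The map $Z\to\underline{Alg}_{\mathcal{P},M}$ is an effective epimorphism by definition. Its target is therefore the realization of its nerve $X_{*}$. Here $X_{0}=Z$ is affine by Lemma \ref{affine}, and $d_{0}$ is identified with the projection $Z\times\underline{Aut}(M)\to Z$, which is affine and smooth. This proves (2). Clearly (2) implies (3).

Assume (3). Taking loops at the square-zero algebra $k\oplus M'$, we see that the automorphisms of this associative algebra form a stack. The functor $\underline{Aut}(M')$ is a retract of it: one map is given by the functoriality of square-zero extensions, and the other by passing to the cofiber of the unit. So $\underline{Aut}(M')$ is a stack.

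Let $A\to B^{\bullet}$ be a hypercover, $N$ an $A$-module, and $E=M'\otimes_{k}M'^{\vee}$. The fiber of $\underline{Aut}(M')(A\oplus N)\to\underline{Aut}(M')(A)$ at the identity is $\Omega^{\infty}(E\otimes_{k}N)$. Apply descent to $B^{\bullet}$ and to its base change to $A\oplus N$, and do the same for all shifts of $N$. We obtain
$$E\otimes_{k}N\simeq\lim(E\otimes_{k}N\otimes_{A}B^{\bullet}).$$
The functor $E\otimes_{k}-$ preserves limits, because $E$ is perfect. It is conservative, because $M'$ is a retract of $M'\otimes_{k}E$. Hence $N\simeq\lim(N\otimes_{A}B^{\bullet})$, and (1) follows from Lemma \ref{tilde}. \eop

Combining this with Theorem \ref{table}, we obtain the following statement.

\begin{cor}
Let $\tau$ be one of the six brave new topologies over $k$, and let $r\geq 2$.
\begin{enumerate}
\item Suppose that $\tau$ is the Zariski or formal Zariski topology, or that $k$ is rational and $\tau$ is the \'etale or thh-\'etale topology. Then every $\underline{Alg}_{\mathcal{P},M}$ is a geometric \v{C}ech stack.
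\item In all the other cases $\underline{Ass}_{k^{r}}$ is not a \v{C}ech stack.
\item In no case is $\underline{Ass}_{k^{r}}$ a stack for hypercovers.
\end{enumerate}
\end{cor}

Over the sphere, the \'etale topology must therefore be modified. By Remark \ref{finest}, the \'etale covering maps of finite index form a topology. By Theorem \ref{main}, it is the finest topology contained in the \'etale one for which all our moduli functors are geometric \v{C}ech stacks.

Our proof of Corollary \ref{modules} uses the finiteness built into Definition \ref{top}. We have not settled the following remaining case of \cite[Thm.~3.2.1]{tv}.

\begin{Q}
Do perfect modules satisfy descent for every subcanonical Grothendieck topology on affine $S$-stacks, including those which are not quasi-compact?
\end{Q}

\end{document}
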